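\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\OO{\mathcal{O}}
\def\one{\mathbf{1}}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title[Splittings of semidiagonals]{Frobenius splittings of semidiagonals in powers of toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Payne gave a polyhedral criterion for the square of a complete toric variety $X$ to be split compatibly with the diagonal. We solve the corresponding problem for the large semidiagonals in $X^n$, for every $n \geq 3$. For $n \geq 4$, a compatible splitting exists if and only if $X$ is a product of projective spaces. For $n = 3$, one exists if and only if the rays of the fan are unimodular and avoid five explicit configurations, and we list the possible sets of rays. We also settle the case $n \geq 4$ for Schubert varieties in $G/B$.
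\end{abstract}

\maketitle

\section{Introduction}

Let $N$ be a lattice with dual $M$, let $\Sigma$ be a complete fan in $N_\R$, and let $X$ be the corresponding toric variety over a nonzero commutative ring $R$. For an integer $q \geq 2$, the $q$-th power map of the dense torus extends to a finite morphism $F : X \to X$. Following Payne \cite{Pay}, we call an $\OO_X$-linear map $\pi : F_*\OO_X \to \OO_X$ with $\pi(1) = 1$ a \emph{splitting}. It is \emph{compatible} with the subscheme defined by an ideal $I$ if $\pi(F_*I) \subset I$. The two basic cases are $R = \Z$, which is the setting of \cite{Pay}, and $R = \mathbb{F}_p$ with $q = p$, where these are the usual Frobenius splittings. The \emph{large semidiagonals} of $X^n$ are
\[
\Delta_i = \{ (x_1, \ldots, x_n) \ | \ x_i = x_{i+1} \}, \qquad 1 \leq i < n.
\]

\begin{definition}
We say that $X$ is $n$-split if $X^n$ has a splitting compatible with $\Delta_1 \cup \cdots \cup \Delta_{n-1}$.
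\end{definition}

The main theorem of \cite{Pay} treats $n = 2$. Write $\Sigma(1)$ for the set of primitive generators of the rays. Then $X$ is $2$-split exactly when every class in $\frac1q M/M$ has a representative $a$ with $|\<a,v\>| < 1$ for all $v \in \Sigma(1)$. Chou, Hering, Payne, Tramel and Whitney \cite{CHPTW} deduced that this holds for all $q$ if and only if $\Sigma(1)$ is \emph{unimodular}, meaning that each basis of $N_\R$ contained in $\Sigma(1)$ is a basis of $N$. They also showed that \cite[Theorem~1.3]{Pay}, according to which $2$-split varieties are $n$-split for all $n$, is incorrect: the toric variety of the Birkhoff polytope $B_3$ is not $3$-split. In its place they gave linear equations that test whether a given splitting is compatible with the semidiagonals, leaving open the question of when these equations have a solution. We answer this question.

\begin{theorem} \label{four}
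Let $n \geq 4$, and let $q$ and $R$ be arbitrary. Then $X$ is $n$-split if and only if it is a product of projective spaces.
\end{theorem}

For $n = 3$ there are many more examples, and we need some notation. The \emph{contraction} of a finite set $V \subset N$ by a subset $S \subset V$ is the image of $V$ in $N/(N \cap \operatorname{span} S)$. Put $P = \{\pm e_1, \pm e_2, e_2 - e_1\}$, and consider the following configurations, the first in $\Z^2$ and the others in $\Z^3$:
\begin{align*}
V_1 &= \{\pm e_1,\ \pm e_2,\ \pm(e_2 - e_1)\}, \\
V_2 &= \{e_1,\ e_2 - e_1,\ e_3 - e_2,\ -e_3,\ e_2,\ e_3 - e_1\}, \\
V_3 &= \{e_1,\ e_2 - e_1,\ e_3 - e_1,\ \pm e_2,\ \pm e_3\}, \\
V_4 &= P \cup \{e_3,\ -e_1 - e_3\}, \\
V_5 &= P \cup \{e_3,\ e_2 - e_1 - e_3\}.
\end{align*}

A connected directed graph $\Gamma$ on the vertices $0, \ldots, d$ gives a configuration $V(\Gamma)$ in $\Z^d$, with one vector $e_j - e_i$ for each arc $i \to j$, where $e_0 = 0$. To \emph{subdivide} an arc is to replace it by a directed path, and to \emph{double} it is to add an arc with the same head and tail. A \emph{network} is obtained from one arc by repeating these operations. A \emph{hub graph} is a directed cycle $0 \to 1 \to \cdots \to k \to 0$, with $k \geq 1$, together with any set of \emph{extra arcs} of the form $i \to 0$ with $1 \leq i < k$, or $0 \to i$ with $1 < i \leq k$. A graph is \emph{admissible} if it is obtained from a hub graph by some, or none, of the following steps.
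\begin{enumerate}
\item[(i)] Subdivide $1 \to 0$, provided it is the only extra arc entering $0$.
\item[(ii)] Subdivide $0 \to k$, provided it is the only extra arc leaving $0$.
\item[(iii)] Replace $0 \to 1$ and $k \to 0$ by networks.
\end{enumerate}

\begin{theorem} \label{three}
Suppose $q$ is not invertible in $R$, as in the two basic cases. Then the following are equivalent.
\begin{enumerate}
\item The toric variety $X$ is $3$-split.
\item The set $\Sigma(1)$ is unimodular, no contraction of rank two contains a copy of $V_1$, and no contraction of rank three contains a copy of $V_2$, $V_3$, $V_4$ or $V_5$.
\item The set $\Sigma(1)$ is a direct sum of configurations of admissible graphs.
\end{enumerate}
\end{theorem}

\noindent Thus, in contrast with the case $n = 2$, being $n$-split over $\Z$ is independent of $q$ for every $n \geq 3$. The hypothesis on $q$ is needed, since $V_1$ gives a $3$-split surface over $\R$ (Remark~\ref{hexagon}). We do not classify $3$-split varieties over rings in which $q$ is invertible.

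\begin{remark}
Splittings of semidiagonals were proposed in \cite{Pay} as a way to prove that toric section rings are normally presented and Koszul. Theorem~\ref{three} shows how far this approach can reach in its original form. Condition (3) places $\Sigma(1)$ in a root system of type $A$, where the Koszul property is already known \cite{BGT}.
\end{remark}

The obstruction behind Theorem~\ref{four} has a geometric form that needs no torus action.

\begin{theorem} \label{general}
Let $Y$ be a complete variety over an algebraically closed field of positive characteristic, and suppose $Y^4$ is Frobenius split compatibly with $\Delta_1 \cup \Delta_2 \cup \Delta_3$. If $\varphi : Y \to Y'$ is a morphism of complete varieties with $\varphi_*\OO_Y = \OO_{Y'}$, then every irreducible component of $Y \times_{Y'} Y$ surjects onto $Y$.

A Schubert variety $Y = X_w$ in $G/B$ has such a splitting if and only if $w$ is the longest element of a standard parabolic subgroup of the Weyl group.
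\end{theorem}

\begin{example}
By Theorem~\ref{three}, the complete toric surfaces that are $3$-split over $\Z$ are $\P^1 \times \P^1$ and the blowups of $\P^2$ in at most two distinct points. Together with the computations in \cite{Pay}, this gives the whole picture for Hirzebruch surfaces. The surface $F_0$ is $n$-split for all $n$, and $F_1$ is $n$-split exactly for $n \leq 3$. The surface $F_2$ is $2$-split for odd $q$ but never $3$-split, and $F_a$ is not $2$-split for $a \geq 3$.
\end{example}

\section{Preliminaries}

Splittings of semidiagonals were used by Ramanathan \cite{Ram} to show that flag varieties are cut out by quadrics. Inamdar and Mehta \cite{IM} and Bezrukavnikov \cite{Bez} proved the Koszul property using splittings of $(G/B)^n$ compatible with all of the large semidiagonals; see also \cite{BK}. Compatibility with the small diagonal alone has been studied for affine varieties in \cite{CS, PST}. The proof of Proposition~\ref{unimodular} below uses only the small diagonal, and is in the spirit of those papers.

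A \emph{configuration} is a finite family $V$ of vectors in $N$ that spans $N_\R$ as a cone. The vectors need not be primitive or distinct. We set
\[
A = \{ a \in \tfrac1q M \ | \ \<a,v\> > -1 \mbox{ for all } v \in V \}.
\]
This is a finite set, and $A \cap M = \{0\}$.

\begin{definition}
An $n$-weight for $V$ is an $R$-valued function $c$ on the $n$-tuples in $\frac1q M$ with sum zero, supported in $A^n$, such that $c(0, \ldots, 0) = 1$ and, for $1 \leq i < n$, the sum
\[
\sum_{m \in M} c(a_1, \ldots, a_i + m, a_{i+1} - m, \ldots, a_n)
\]
depends only on $a_i + a_{i+1}$ and the entries $a_j$ with $j \neq i, i+1$.
\end{definition}

The following is a restatement of \cite[Theorem~7.3]{CHPTW}. We include the argument because $R$ is arbitrary.

\begin{proposition} \label{weights}
The toric variety $X$ is $n$-split if and only if $\Sigma(1)$ has an $n$-weight.
\end{proposition}

\begin{proof}
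On the dense torus of $X^n$, identify $F_*\OO$ with $R[\frac1q M^n]$. Let $\pi_a$ send $x^u$ to $x^{a+u}$ if $a + u \in M^n$, and to zero otherwise. By \cite[Proposition~4.3]{Pay}, whose proof works over any $R$, the maps $F_*\OO_{X^n} \to \OO_{X^n}$ are exactly the sums $\pi = \sum_{a \in A^n} c(a) \pi_a$. Such a map has $\pi(1) = c(0)$.

Compatibility may be checked on the torus. Let $I_i$ be the ideal of $\Delta_i$ there. Compatibility with every $I_i$ implies compatibility with their intersection. For the converse, choose a product of binomials $h \in \bigcap_{j \neq i} I_j$ that is a nonzerodivisor modulo $I_i$. If $g \in F_*I_i$, then $h\pi(g) = \pi(hg)$ lies in $I_i$, and hence so does $\pi(g)$.

Let $\mu$ be the map that adds the entries $i$ and $i+1$ of a tuple. Then $F_*I_i$ is spanned by the $x^u - x^{u'}$ with $\mu(u) = \mu(u')$, and
\[
\pi(x^u)|_{\Delta_i} = x^{\mu(u)} \sum_{a \in -u + M^n} c(a) x^{\mu(a)}.
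\]
Comparing coefficients gives the condition in the definition, for tuples with arbitrary sum. Each equation involves only tuples with the same sum, so we may discard the tuples whose sum is nonzero.
\end{proof}

Let $c$ be an $n$-weight. If $a_i$ or $a_{i+1}$ is zero, then only $m = 0$ contributes to the sum in the definition. Hence $c$ is unchanged when a zero entry is moved, and we can define $c$ on shorter tuples by inserting zeros. With this convention,
\begin{equation} \label{merge}
\sum_{m \in M} c(\ldots, a + m, b - m, \ldots) = c(\ldots, a + b, \ldots)
\end{equation}
for tuples of every length up to $n$. In particular, $c$ gives a $k$-weight for each $k \leq n$. The function $f(b) = c(b,-b)$ is supported in $A \cap -A$, and
\begin{equation} \label{total}
\sum_{b \in \gamma} f(b) = 1 \quad \mbox{for each class } \gamma \in \tfrac1q M/M.
\end{equation}
For $n = 2$, this is Payne's criterion.

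Reversing the order of the entries takes weights to weights, and replaces $f(b)$ by $f(-b)$. A weight for $V$ is a weight for every configuration in $N$ contained in $V$. The product of weights for two configurations is a weight for their direct sum. Weights also pass to contractions, by an argument similar to \cite[Lemma~3.2]{CHPTW}.

\begin{lemma} \label{contraction}
If $V$ has an $n$-weight, then so does every contraction of $V$.
\end{lemma}

\begin{proof}
The contraction by $S$ has dual lattice $M' = M \cap S^\perp$. Restrict $c$ to tuples in $\frac1q M'$. If $a, b \in \frac1q M'$ and $a + m$ and $b - m$ are in $A$, then $|\<m,v\>| < 1$ for all $v \in S$. So only the terms with $m \in M'$ contribute to \eqref{merge}.
\end{proof}

\begin{proposition} \label{unimodular}
A configuration with a $3$-weight is unimodular.
\end{proposition}

\begin{proof}
Suppose $v_1, \ldots, v_d \in V$ form a basis of $N_\R$, and some element of $N$ has a nonintegral coefficient on $v_d$. The image of $v_d$ in the contraction by $v_1, \ldots, v_{d-1}$ is then nonzero and not primitive. By Lemma~\ref{contraction}, we may therefore assume that $M = \Z$ and that all elements of $A$ are greater than $-1/2$.

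Put $u_1 = u_2 = \lfloor q/2 \rfloor/q$ and $u_3 = 1 - u_1 - u_2$. By \eqref{merge} and \eqref{total}, the values of $c$ on the triples with $a_i \in u_i + \Z$ add up to one. But $0 \leq u_i \leq 1/2$, so $a_i \in A$ forces $a_i \geq u_i$, and no such triple has sum zero.
\end{proof}

\section{Splittings with four or more factors}

We begin with projective space. The splittings come from a sheaf whose push forward under $F$ is free. We use the Ulrich bundle on a Veronese variety constructed by Eisenbud and Schreyer \cite{ES}; see also \cite{Bea}. The interpretation of such sheaves as matrix representations is familiar from the theory of generalized Clifford algebras \cite{KL}.

\begin{proposition} \label{projective}
Projective space is $n$-split for all $n$, $q$ and $R$.
\end{proposition}

\begin{proof}
We may take $R = \Z$. Let $\nu : (\P^1)^d \to \P^d$ be the finite morphism of degree $d!$ given by multiplying binary linear forms, and set
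\[
L = \OO(q-1, 2q-1, \ldots, dq-1), \qquad \mathcal{U} = F_*\nu_*L.
\]
The pullback of $\OO(1)$ under $F \circ \nu$ is $\OO(q, \ldots, q)$. For $1 \leq j \leq d$, the $j$-th factor of $L(-jq, \ldots, -jq)$ is $\OO(-1)$, so $\mathcal{U}(-j)$ has no cohomology over any field. Hence $\mathcal{U}$ is $0$-regular, and therefore globally generated, over every field. The group $W = H^0(L)$ is free of rank $d!\,q^d$, and its formation commutes with base change. So $W \otimes \OO \to \mathcal{U}$ is surjective by Nakayama's lemma. It is an isomorphism, because $\mathcal{U}$ also has generic rank $d!\,q^d$.

The action of $F_*\OO$ on $\mathcal{U}$ is thus a homomorphism of $\OO$-algebras $\rho : F_*\OO \to \operatorname{End}(W) \otimes \OO$. Choose a basis of $W$, and let $p_i$ be the projections of $(\P^d)^n$. Define $\pi(g_1 \otimes \cdots \otimes g_n)$ to be the upper left entry of the matrix
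\[
p_1^*\rho(g_1) \cdots p_n^*\rho(g_n).
\]
This is a splitting. On $\Delta_i$ we have $p_i = p_{i+1}$, so two adjacent factors combine to $p_i^*\rho(g_i g_{i+1})$. Therefore the composition of $\pi$ with restriction to $\Delta_i$ factors through $F_*\OO_{\Delta_i}$, as required.
\end{proof}

The converse rests on the following obstruction, which comes from the blowup of a point on a surface.

\begin{proposition} \label{blowup}
A configuration in $\Z^2$ containing $e_1$, $e_2$ and $e_1 + e_2$ has no $4$-weight.
\end{proposition}

\begin{proof}
Suppose $c$ is a $4$-weight, and write $\ell(a) = \<a, e_1 + e_2\>$. Fix $s \in \frac1q\Z$ with $0 < s < 1$, and put $p = (-s,0)$ and $p' = (0,-s)$. Suppose $\ell(\alpha) = 0$ and $m \in M$. If $\alpha + m \in A$ then $\ell(m) \geq 0$, and if $p - m \in A$ then both coordinates of $m$ are nonpositive. Together, these force $m = 0$. So, when $\ell(\alpha) = \ell(\beta) = 0$ and $w = -\alpha - p - \beta$, equation \eqref{merge} gives
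\[
c(\alpha + p, \beta, w) = c(\alpha, p, \beta, w) = c(\alpha, p + \beta, w).
\]
The same holds for $p'$. Put $\eta = p' - p$. If $\ell(a) = -s$, $\ell(\beta) = 0$ and $w = -a-\beta$, it follows that
\[
c(a, \beta, w) = c(a - p, p + \beta, w) = c(a - p, p' + \beta - \eta, w) = c(a + \eta, \beta - \eta, w).
\]
Since $c$ has finite support and $\eta \neq 0$, all of these values vanish. Taking $\beta = 0$ gives $f(a) = 0$, and reversing the order of the entries gives $f(-a) = 0$. Thus $f(b) = 0$ whenever $0 < |\ell(b)| < 1$. As $f$ is supported in $A \cap -A$, this contradicts \eqref{total} for the class of $(1/q, 0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{four}]
Products of projective spaces are $n$-split, by Proposition~\ref{projective} and multiplication of weights. Conversely, suppose $V = \Sigma(1)$ has a $4$-weight. Then $V$ is unimodular, by Proposition~\ref{unimodular}.

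Let $B \subset V$ be any basis, and let $v \in V \smallsetminus B$. The coordinates of $v$ in this basis are $0$ or $\pm1$, and we claim that none is $1$. Otherwise, since $v \notin B$, a second coordinate is nonzero. Contracting the remaining basis vectors gives a configuration containing $e_1$, $e_2$, and one of $e_1 \pm e_2$. In either case it contains a basis together with its sum, contrary to Proposition~\ref{blowup}.

Thus $v = -\sum_{b \in B_v} b$ for some $B_v \subset B$. If $b \in B_v \cap B_w$ with $v \neq w$, then $w$ has coordinate $1$ on $v$ in the basis obtained by exchanging $b$ for $v$. So the sets $B_v$ are disjoint. They cover $B$, because $V$ spans $N_\R$ as a cone. Hence $V$ is the set of ray generators of a product of projective spaces. Each cone of $\Sigma$ is strictly convex, so it omits an element of each set $B_v \cup \{v\}$, and is therefore a cone in the fan of this product. Since $\Sigma$ is complete, the two fans agree.
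\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
We use two standard facts \cite[Lemma~1.1.8, Proposition~1.2.1]{BK}. Compatibly split subschemes are reduced, and are closed under unions, scheme theoretic intersections, and passage to irreducible components. A splitting pushes forward along a proper map $g$ with $g_*\OO = \OO$, compatibly with the images of compatibly split subvarieties.

Push the splitting forward to $Y \times Y' \times Y \times Y$. The images of $\Delta_1$ and $\Delta_2$ meet in a copy of $(Y \times_{Y'} Y) \times Y$. Let $Z$ be the first projection of a component of $Y \times_{Y'} Y$. Pushing forward again to the first and last factors, we get a splitting of $Y \times Y$ compatible with $Z \times Y$. The projection to these factors also factors through $Y \times Y \times Y' \times Y$, so the same splitting is compatible with $Y \times Z$. It is also compatible with the diagonal, which is the image of $\Delta_1 \cap \Delta_2 \cap \Delta_3$. The ideal of $(Z \times Y) \cup (Y \times Z)$ is $I_Z \boxtimes I_Z$, and its image on the diagonal is $I_Z^2$. So $I_Z^2$ is radical, and $I_Z = I_Z^2$. By Nakayama's lemma, $Z = Y$.

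If $\varphi$ is birational, the only component of $Y \times_{Y'} Y$ that dominates $Y$ is the diagonal, so $\varphi$ must be injective. Now let $Y = X_w$, and let $J$ be the set of simple reflections $s \leq w$. If $ws > w$ for some $s \in J$, then $X_w \to G/P_s$ is birational onto its image and contracts the curve $X_s$. Its Stein factorization gives a contradiction. Hence $ws < w$ for all $s \in J$, so $w$ is the longest element of the subgroup generated by $J$. Conversely, for such $w$, the variety $X_w$ is the flag variety of a Levi subgroup, and all of its powers are split compatibly with the large semidiagonals \cite{IM, Bez}.
\end{proof}

\section{Obstructions with three factors}

A \emph{state} is a triple $a = (a_1, a_2, a_3) \in A^3$ with sum zero. Its \emph{type} is the pair of classes of $a_1$ and $-a_3$ in $\frac1q M/M$. A function $c$ on states is a $3$-weight if and only if there is a function $f$ with $f(0) = 1$ such that, for every type $(\gamma, \gamma')$,
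\begin{equation} \label{marginals}
\sum_{a_1 = b} c(a) = f(b) \ \mbox{ for } b \in \gamma, \qquad \sum_{a_3 = -b'} c(a) = f(b') \ \mbox{ for } b' \in \gamma',
\end{equation}
where the sums run over the states of that type. Indeed, these equations follow from \eqref{merge} with $f(b) = c(b,-b)$, and they imply the conditions in the definition.

\begin{proposition} \label{first obstructions}
If $V_1$, $V_2$ or $V_3$ has a $3$-weight, then $q$ is invertible in $R$.
\end{proposition}

\begin{proof}
Let $V$ be one of these configurations. For $p \in \frac1q M$ and $v \in N$, define
\[
\Phi_v(p) = \sum_{b \in p + M} f(b) \<p - b, v\> \in R.
\]
This is linear in $v$, and has two further properties.
\begin{enumerate}
\item[(a)] If $v \in V$ and $\<p,v\>$ is an integer, then $\Phi_v(p) = \<p,v\>$.
\item[(b)] Suppose $p$ and $p'$ agree on $U \subset V$, and $\sum_{v \in U} \lambda_v v = 0$, where $\lambda_v > 0$ whenever $\<p,v\> \notin \Z$. Then $\Phi_v(p) = \Phi_v(p')$ for all $v \in U$.
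\end{enumerate}
Property (a) follows from \eqref{total}, since $\<b,v\> = 0$ in each nonzero term. For (b), let $a$ be a state of type $(p + M, p' + M)$, and let $v \in U$. Then $\<a_2,v\>$ is a nonnegative integer. If $\<p,v\> \in \Z$ it is zero, since the three numbers $\<a_i,v\>$ are then nonnegative integers with sum zero. The relation now shows that $a_2$ vanishes on $U$. Hence $\<p - a_1, v\> = \<p' + a_3, v\>$. Multiplying by $c(a)$ and summing gives (b), by \eqref{marginals}.

In each case we will find functions $\phi_i : \frac1q\Z \to R$, with $\phi_i(k) = k$ for $k \in \Z$, such that
\begin{equation} \label{cauchy}
\phi_1(s) + \phi_2(t) + \phi_3(-s-t) = 0 \quad \mbox{for all } s, t.
\end{equation}
This suffices. Setting $s$ or $t$ equal to zero shows that $\phi_1(s) = \phi_2(s) = -\phi_3(-s)$. So $\phi_1$ is additive, and $q\phi_1(1/q) = 1$.

For $V_1$, property (b) applied to $\{v,-v\}$ shows that $\Phi_v(p)$ is a function of $\<p,v\>$ for each $v \in V_1$. The functions for $e_1$, $e_2 - e_1$ and $-e_2$ satisfy \eqref{cauchy}.

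For $V_2$, write $p = (x,y,z)$. Apply (b) to the triples $\{e_1, e_3 - e_1, -e_3\}$ and $\{e_2, e_3 - e_2, -e_3\}$. We find that $\Phi_{e_1}$ is independent of $y$, that $\Phi_{e_3 - e_2}$ is independent of $x$, and that $\Phi_{-e_3}$ depends only on $z$. On the plane $y = 0$, apply (b) to the relation $e_1 + (e_2 - e_1) - e_2 = 0$. This shows that $\Phi_{e_1}$ depends only on $x$. On the plane $x = z$, the relation $(e_2 - e_1) + (e_3 - e_2) - (e_3 - e_1) = 0$ shows that $\Phi_{e_3 - e_2}$ depends only on $z - y$. Finally, on the plane $x = y$, property (a) gives $\Phi_{e_1} + \Phi_{e_3 - e_2} + \Phi_{-e_3} = -\Phi_{e_2 - e_1} = 0$, which is \eqref{cauchy}.

For $V_3$, apply (b) to $\{\pm e_j\}$ and to $\{e_1, e_j - e_1, -e_j\}$, for $j = 2, 3$. We find that $\Phi_{e_1}$, $\Phi_{e_2}$ and $\Phi_{e_3}$ depend only on $x$, $y$ and $z$, respectively. Put $w = e_2 + e_3 - e_1$. To get \eqref{cauchy}, we must show that $\Phi_w(p) = 0$ when $\<p,w\> = 0$. Write $w = v_1 + v_2 = v_3 + v_4$, where
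\[
(v_1, v_2, v_3, v_4) = (e_2 - e_1,\ e_3,\ e_3 - e_1,\ e_2).
\]
Suppose $f(b) \neq 0$ and $\<b,w\> \in \Z$. Since $v_1, v_2, v_3$ is a basis, we can write $b = u + u'$ in $\frac1q M$, with $u$ integral on $v_1, v_2$ and $u'$ integral on $v_3, v_4$. By \eqref{merge} applied to the first entry of $c(b,-b)$, we may take $u$ and $u'$ in $A$. Both are then nonnegative on $w$, so $\<b,w\> \geq 0$. The same argument for the second entry gives $\<-b,w\> \geq 0$. So $\<b,w\> = 0$, as required.
\end{proof}

\begin{proposition} \label{second obstructions}
Neither $V_4$ nor $V_5$ has a $3$-weight.
\end{proposition}

\begin{proof}
These configurations are $P \cup \{e_3, v - e_3\}$, with $v = -e_1$ or $v = e_2 - e_1$. Take $y, z \in \frac1q\Z$ with $0 < y < 1$, let $\eta \in \{0,-y\}$, and put
\[
a_1 = (0,y,z), \qquad a_2 = (y,0,\eta), \qquad a_3 = (-y,-y,-z-\eta).
\]
Suppose $m \in M$, that $a_2 + m \in A$, and that $a_1 - m$ or $a_3 - m$ is in $A$. Then $m_2 = 0$ and $m_1 \in \{0,-1\}$. If $m_1 = -1$, then $\<a_1 - m, -e_1\> = \<a_3 - m, e_2 - e_1\> = -1$, so in fact $m_1 = 0$. Since $a_2$ is nonpositive on both $e_3$ and $v - e_3$, we also get $m_3 = 0$.

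Now \eqref{merge} gives $f(0,y,z) = c(a_1,a_2,a_3) = f(y,y,z+\eta)$ for both values of $\eta$. So $f(0,y,z) = f(0,y,z-y)$ for all $z$, and these values vanish because $f$ has finite support. Reversing the order of the entries shows that $f(0,-y,z) = 0$ as well. This contradicts \eqref{total} for the class of $(0,1/q,0)$.
\end{proof}

\begin{remark} \label{hexagon}
The configuration $V_1$ does have a $3$-weight over $\R$. Pairing with $e_1$, $e_2 - e_1$ and $-e_2$ identifies the states of a given type with the $3 \times 3$ matrices that have zero row and column sums, entries in $(-1,1)$, and prescribed fractional parts. The transportation problem is totally unimodular, so the zero matrix is a convex combination of these states. Let $c$ record the coefficients. The points of $A$ in any one class are affinely independent, so \eqref{marginals} holds with $f$ given by the barycentric coordinates of the origin.
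\end{remark}

\section{Splittings with three factors}

We now construct weights for admissible graphs. Call two states \emph{adjacent} if they differ by $(m,-m,0)$ or $(0,m,-m)$ for some $m \in M$. This makes the set of states into a graph, and the type is constant on its connected components.

\begin{definition}
A set $D$ of representatives for $\frac1q M/M$ is linked if, for all $b, b' \in D$, some component $C(b,b')$ contains both a state with $a_1 = b$ and a state with $a_3 = -b'$. A vector $v \in V$ is then free if every $C(b,b')$ contains a state with $\<a_2,v\> \geq 0$.
\end{definition}

\noindent The component $C(b,b')$ is unique, since states of the same type with the same first entry are adjacent. Note also that $D \subset A \cap -A$, so $0 \in D$.

\begin{lemma} \label{linked}
A configuration with a linked set has a $3$-weight over $\Z$, and hence over every $R$.
\end{lemma}

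\begin{proof}
For each pair $b, b' \in D$, choose a chain $s_0, \ldots, s_{2r}$ in $C(b,b')$ from a state with $a_1 = b$ to a state with $a_3 = -b'$. Repeating states if necessary, we arrange that $s_{2j}$ and $s_{2j+1}$ have the same third entry, and that $s_{2j+1}$ and $s_{2j+2}$ have the same first entry. On the states of this type, let $c$ be the alternating sum of the indicator functions of $s_0, \ldots, s_{2r}$. Then \eqref{marginals} holds, with $f$ the indicator function of $D$.
\end{proof}

\begin{proposition} \label{hub}
The configuration of a hub graph has a linked set for which the arcs $0 \to 1$ and $k \to 0$ are free.
\end{proposition}

\begin{proof}
Deleting arcs only enlarges $A$, so we may assume that all extra arcs are present. Then $A$ is given by $|x_i| < 1$ and $x_{i+1} - x_i > -1$. Let $D = [0,1)^k \cap \frac1q\Z^k$. Fix $b, b' \in D$, and put $\delta = b' - b$.

For $1 \leq t \leq k$, define a vector $x$ by starting from $x_t = \delta_t$ and working outward. For $i \geq t$, let $x_{i+1}$ be $\delta_{i+1}$ if $\delta_{i+1} - x_i > -1$, and $\delta_{i+1} + 1$ otherwise. For $i < t$, let $x_i$ be $\delta_i$ if $x_{i+1} - \delta_i > -1$, and $\delta_i - 1$ otherwise. By induction, only negative coordinates of $\delta$ are raised, only positive ones are lowered, and $x \in A$. Let $S$ and $S'$ be the sets of raised and lowered indices. We claim that
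\[
\sigma_t = (b - \one_S,\ x,\ \one_{S'} - b')
\]
is a state. Its coordinates lie in $(-1,1)$, since $b$ is positive on $S$ and $b'$ is positive on $S'$. The inequality for $e_{i+1} - e_i$ could fail in the first entry only if $i + 1 \in S$ and $i \notin S$. It could fail in the third only if $i \in S'$ and $i + 1 \notin S'$. In both cases $\delta_{i+1} - \delta_i \leq -1$, that is,
\[
(b_{i+1} - b_i) + (b'_i - b'_{i+1}) \geq 1.
\]
Both summands are then positive, which proves the claim.

The first entry of $\sigma_k$ is $b$, and the third entry of $\sigma_1$ is $-b'$. If $\delta_{t+1} - \delta_t > -1$, then $\sigma_t = \sigma_{t+1}$. Otherwise, consider the triple with sum zero whose first entry is that of $\sigma_t$ and whose third entry is that of $\sigma_{t+1}$. Its middle entry agrees with that of $\sigma_{t+1}$ up to the index $t$, where it is negative. It agrees with that of $\sigma_t$ from the index $t+1$, where it is positive. So this triple is a state adjacent to both, and $D$ is linked.

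For freeness of $e_1$, take $a = \sigma_1$, and let $I$ be the longest initial interval, possibly empty, on which $a_2$ is negative. Since $a_3 \leq 0$, the vector $a_1$ is positive on $I$. So $(a_1 - \one_I, a_2 + \one_I, a_3)$ is a state, and its middle entry is nonnegative on $e_1$. For $-e_k$, take $a = \sigma_k$, let $I$ be the longest final interval on which $a_2$ is positive, and use $(a_1, a_2 - \one_I, a_3 + \one_I)$.
\end{proof}

Recall that a \emph{bond} in a connected graph is a minimal set of arcs whose removal disconnects it.

\begin{proposition} \label{subdivision}
Suppose $V = V(\Gamma)$ has a linked set, and let $\widetilde\Gamma$ be obtained by subdividing an arc $v$ into arcs $w_1, \ldots, w_l$. Assume that either
\begin{enumerate}
\item[(a)] $v$ is free, or
\item[(b)] in each bond containing $v$, at most one other arc crosses in the same direction as $v$.
\end{enumerate}
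Then $V(\widetilde\Gamma)$ has a linked set for which the free arcs other than $v$ remain free. In case {\rm (a)}, the arcs $w_j$ are also free.
\end{proposition}

\begin{proof}
The new dual lattice consists of the pairs $(m,t) \in M \times \Z^l$ with $\sum t_j = \<m,v\>$. Suppose we are given $\beta \in (-1,1) \cap \frac1q\Z$ and $l$ classes in $\frac1q\Z/\Z$ whose sum is the class of $\beta$. Their representatives in $[0,1)$ have sum at least $\beta$, and their representatives in $(-1,0]$ have sum at most $\beta$. So we can choose, once and for all, representatives $t_j \in (-1,1)$ with sum $\beta$. Let $\widetilde D$ consist of the pairs $(b,t)$, where $b$ is in the given linked set and $t$ is one of the tuples chosen for $\beta = \<b,v\>$. This is a set of representatives.

Fix $(b,t)$ and $(b',t')$ in $\widetilde D$. For a state $\tilde a$ of the corresponding type, write $\<\tilde a_i, w_j\> = \alpha_{ij} - \theta_{ij}$, with $\alpha_{ij} \in \Z$ and $0 \leq \theta_{ij} < 1$. The numbers $\theta_{ij}$ depend only on the type, and the inequality for $w_j$ says that $\alpha_{ij} \geq 0$. Call a triple $a$ in $\frac1q M$ with sum zero and type $(b + M, b' + M)$ a \emph{weak state} if it satisfies the inequalities for the arcs other than $v$, and the integers
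\[
k_i(a) = \<a_i, v\> + \textstyle\sum_j \theta_{ij}
\]
are nonnegative. Every state of this type is a weak state. Adjacency of weak states is defined as before. Let $C'$ be the component of weak states that contains $C = C(b,b')$.

Take $\sum_i \theta_{ij}$ tokens of color $j$, for each $j$. A state $\tilde a$ is the same thing as a weak state $a$ together with a distribution of these tokens into three bins of sizes $k_1(a)$, $k_2(a)$, $k_3(a)$. Here $\alpha_{ij}$ is the number of tokens of color $j$ in bin $i$. A path of weak states can be lifted, starting from any lift of its first term, by moving tokens between neighboring bins.

A state in $C$ with $a_1 = b$ has a lift with $\tilde a_1 = (b,t)$. Indeed, this asks for $\lceil t_j \rceil \in \{0,1\}$ tokens of color $j$ in the first bin. If $\lceil t_j \rceil = 1$ then $\theta_{1j} > 0$, so there is such a token. Similarly, a state in $C$ with $a_3 = -b'$ has a lift with $\tilde a_3 = -(b',t')$. Hence, if the lifts of a single element of $C'$ are connected, then the entire preimage of $C'$ is the required component. There are three cases.

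First, suppose $k_2 > 0$ at some element of $C'$. Any two tokens can be exchanged by way of the second bin, so the lifts of this element are connected. If $\theta_{2j} > 0$, we can put a token of color $j$ in the second bin. So, for each $j$, some lift has $\<\tilde a_2, w_j\> \geq 0$.

Second, suppose $k_2$ vanishes on $C'$ and all $\theta_{2j}$ are zero. Then $\<a_2,v\> = 0$ on $C$, so $\<a_1,v\> = -\<a_3,v\>$ is constant on $C$, and $\<b,v\> = \<b',v\>$. Also $t \equiv t'$ modulo $\Z^l$, so $t = t'$ by our choice of representatives. The lifts $((a_1,t),(a_2,0),(a_3,-t))$ of the states in $C$ give the required connection, and satisfy $\<\tilde a_2, w_j\> = 0$.

Third, suppose $k_2$ vanishes on $C'$ and some $\theta_{2j}$ is positive. Then $\<a_2,v\> < 0$ on $C$, so $v$ is not free and (b) holds. Take $a \in C$. If $k_1(a)$ or $k_3(a)$ is zero, then $a$ has only one lift and we are done. Suppose both are positive. The differences of a function on the vertices of a graph decompose as a positive combination of signed bonds, with no cancellation on any arc. Applying this to $-a_2$, we get $m \in M$, equal to $\pm1$ on a bond and zero on all other arcs, such that $\<m,v\> = 1$ and $\<m,u\>\<a_2,u\> < 0$ for each arc $u$ of the bond. Then $a_2 + m \in A$. By (b), at most one arc $u \neq v$ has $\<m,u\> = 1$. If there is one, then $\<a_1 + a_3, u\> > 0$, and we choose $i \in \{1,3\}$ with $\<a_i,u\> > 0$. If there is none, we take $i = 1$. Replacing $a_i$ and $a_2$ by $a_i - m$ and $a_2 + m$ gives an element of $C'$ with $k_2 = 1$, a contradiction.

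In every case the new component contains a lift of each state in $C$, so the other free arcs remain free.
\end{proof}

To finish, we need three classical facts about matroids and graphs, for which we refer to \cite{Oxl}. The matroid of a unimodular configuration is regular, and determines the configuration up to lattice isomorphism and the signs of its vectors. A regular matroid is graphic if it has rank three or has no minor isomorphic to $M(K_4)$. Finally, a $2$-connected loopless multigraph with at least three edges and no $K_4$ minor is built by $2$-sums along a tree whose nodes are, alternately, cycles and dipoles, each with at least three edges. Here a \emph{dipole} is a set of edges joining two vertices. The edges used for gluing are called \emph{virtual}, and the others are called \emph{real}.

\begin{proof}[Proof of Theorem~\ref{three}]
Condition (1) implies (2), by Lemma~\ref{contraction} and Propositions~\ref{weights}, \ref{unimodular}, \ref{first obstructions} and \ref{second obstructions}.

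To see that (3) implies (1), it is enough, by Lemma~\ref{linked}, to find a linked set for each admissible graph. Start with Proposition~\ref{hub}. In step (i), consider a bond containing $1 \to 0$. The side not containing $0$ is an interval $\{1, \ldots, t\}$, and only one other arc leaves it. In step (ii), the side not containing $0$ is an interval $\{t, \ldots, k\}$, together with an initial part of the path from step (i) if $t = 1$. Only one other arc enters it. So case (b) of Proposition~\ref{subdivision} applies to both steps, and the arcs $0 \to 1$ and $k \to 0$ stay free. Doubling a free arc does not change $A$, and gives two free arcs. Hence step (iii) is covered by repeated use of case (a).

It remains to show that (2) implies (3). We call a pair of opposite arcs a \emph{digon}. Then $V_1$ is the configuration of a triangle of digons, and $V_2$ is that of a directed $4$-cycle with its two diagonals, in any orientation. The configuration $V_3$ comes from an arc $t \to s$ and two branches from $s$ to $t$, each consisting of a forward arc and a digon in series. The order of pieces joined in series does not affect the configuration. Let $\Theta$ be the network formed by an arc and a directed path of length two in parallel. Then $V_5$ is obtained from the graph of $P$ by substituting $\Theta$ for $1 \to 2$. Likewise $V_4$ is obtained by substituting $\Theta$ for $1 \to 0$ or, using the symmetry $e_1 \leftrightarrow -e_2$, for $0 \to 2$. Minors of directed graphs will be formed by deleting and contracting arbitrary arcs. A connected minor of a connected graph is a spanning subgraph of a contraction, so (2) forbids all five graphs as minors.

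Suppose the matroid of $\Sigma(1)$ has an $M(K_4)$ minor. Then some contraction comes from a graph on four pairwise adjacent vertices. This graph is strongly connected, because its vectors span as a cone. By Camion's theorem \cite[Section~1.5]{BG}, a strongly connected graph with pairwise adjacent vertices has a directed Hamiltonian cycle. So the contraction contains $V_2$, contrary to (2). Therefore $\Sigma(1) = V(\Gamma)$ for a strongly connected graph $\Gamma$ with no $K_4$ minor. Its blocks are strongly connected and give a direct sum decomposition, so we may assume $\Gamma$ is $2$-connected.

As long as there are more than two arcs, delete one of any two arcs with the same head and tail, or contract one of any two arcs that form a bond. Let $\Gamma_0$ be the graph at which this process stops. The two arcs of a bond cross it in opposite directions, by strong connectivity, so on configurations each contraction is inverse to a subdivision. We may therefore assume that $\Gamma$ is obtained from $\Gamma_0$ by replacing each arc by a network. If $\Gamma_0$ is a digon, then $\Gamma$ is admissible, with $k = 1$.

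Otherwise, consider the tree of cycles and dipoles of $\Gamma_0$. Each cycle has at most one real arc, and each dipole has at most one real arc in each direction. So the tree has more than one node, and each leaf is a dipole whose real arcs form a digon. By following the tree to a leaf, we can reduce the branch behind any virtual edge to a digon joining its ends. Since $V_1$ is forbidden, each cycle has at most two virtual edges, and is therefore a triangle with exactly one real arc.

Now consider a dipole with vertices $s$ and $t$. Each of its virtual edges leads to such a triangle. The real arc of the triangle separates $s$ from $t$ within the branch, and the branch reduces to this arc in series with a digon. If the arcs of two branches both pointed toward $t$, then a directed path from $t$ to $s$ would avoid both branches, and we would obtain $V_3$. So each dipole has at most two virtual edges, and if it has two then their branches point in opposite directions. Hence the tree is a path, with $k \geq 2$ dipoles. Let $e_i$ be the vector joining the vertices of the $i$-th dipole, directed along its preceding branch and against its following branch. The real arcs of the triangles are then $e_{i+1} - e_i$. Thus we may take $\Gamma_0$ to be a hub graph containing the extra arcs $1 \to 0$ and $0 \to k$.

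Finally, we determine the networks. Since $\Gamma$ has no repeated arcs, each of them other than a single arc reduces to a directed path of length two, and each of them other than a directed path reduces to $\Theta$. Call the networks replacing $1 \to 2, \ldots, k-1 \to k$ the rim networks. Contracting all but one of these gives a graph containing that of $P$. Since $V_5$ is forbidden, each rim network is a directed path, and can be absorbed into a larger hub graph.

Next, contract all rim networks but the last. This puts the networks replacing the extra arcs $i \to 0$ in parallel. Since $V_4$ is forbidden, their union does not reduce to $\Theta$. So either they are all single arcs, or $1 \to 0$ is the only extra arc entering $0$ and its network is a directed path. The extra arcs leaving $0$ are treated in the same way, by contracting all rim networks but the first. Hence $\Gamma$ is admissible.
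\end{proof}

\end{document}
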